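\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\esslim}{\operatornamewithlimits{ess\,lim}}
\newcommand{\sgn}{\operatorname{sign}}
\renewcommand{\div}{\operatorname{div}}

\title{On stabilization and persistent oscillations of entropy solutions to multidimensional conservation laws in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that an entropy solution of a scalar conservation law with time-independent Dirichlet data need not converge to a steady state. In every bounded Lipschitz domain of dimension $n\ge2$ there are a flux and boundary data admitting a nonstationary time-periodic entropy solution, and for $n\ge3$ the flux can be taken polynomial and genuinely nonlinear. For $n\ge3$ and a generic smooth flux we find the exact condition for stabilization: all solutions in all bounded domains converge if and only if some nontrivial linear combination of the flux components is monotone. The same condition is necessary and sufficient for uniqueness of stationary solutions.

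\medskip
Keywords: conservation laws, Dirichlet problem, entropy solutions, stationary solutions, stabilization, time-periodic solutions
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain with outer unit normal $\nn(x)$. This paper deals with the conservation law
\begin{equation}\label{eq}
u_t+\div_x\varphi(u)=0
\end{equation}
in the cylinder $\Pi=(0,+\infty)\times\Omega$. The flux vector $\varphi=(\varphi_1,\ldots,\varphi_n)$ is always assumed to be continuous on $\R$. We prescribe the data
\begin{equation}\label{data}
u(0,x)=u_0(x)\in L^\infty(\Omega),\qquad u|_{\partial\Omega}=u_b(x)\in L^\infty(\partial\Omega),
\end{equation}
where the boundary function does not depend on time.

The boundary condition is understood in the sense of Bardos, le Roux and N\'ed\'elec \cite{BLN} and Otto \cite{Otto}, in the form given in \cite{ACW}. Let $z^\pm=\max(\pm z,0)$, and let $\sgn^\pm z=\pm1$ if $\pm z>0$, $\sgn^\pm z=0$ otherwise. For $k\in\R$ put
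$$
q_k^\pm(u)=\sgn^\pm(u-k)(\varphi(u)-\varphi(k)),\qquad
\omega_k^\pm(x)=\max_{r,s}|(\varphi(r)-\varphi(s))\cdot\nn(x)|,
$$
where $r,s$ run over the segment with ends $k$ and $k\pm(u_b(x)-k)^\pm$.

\begin{definition}\label{def}
A function $u\in L^\infty(\Pi)$ is an entropy solution (e.s.) of (\ref{eq}), (\ref{data}) if for both signs, all $k\in\R$ and all nonnegative $f\in C_0^\infty([0,+\infty)\times\R^n)$
\begin{align}\label{ent}
\int_\Pi\bigl[(u-k)^\pm f_t+q_k^\pm(u)\cdot\nabla_xf\bigr]dtdx
+\int_\Omega(u_0-k)^\pm f(0,x)dx\nonumber\\
+\int_0^{+\infty}\!\!\int_{\partial\Omega}\omega_k^\pm f\,dSdt\ge0 .
\end{align}
An e.s. that does not depend on $t$ is called stationary. An e.s. \emph{stabilizes} if $\esslim\limits_{t\to+\infty}u(t,\cdot)$ exists in $L^1(\Omega)$.
\end{definition}

The basic question about the large time behavior of this problem is whether every e.s. stabilizes. For space-periodic solutions of the Cauchy problem genuine nonlinearity is enough to force convergence to a constant, see \cite{ChF,Daf,PaNHM}. For the problem on a bounded interval, stabilization was studied for convex fluxes in \cite{MT} and for bell-shaped fluxes in \cite{MV}.

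In several dimensions we know of two results. Bahadoran \cite{Bah} proved convergence in a layer between parallel hyperplanes, and locally in perturbations of such a layer, when the data are constant on each side and the normal flux has a unique relevant extremum point. Donadello and Perrollaz \cite{DP} showed that in any smooth bounded domain the initial data are forgotten in finite time if $\xi\cdot\varphi'(u)\ge c>0$ for some vector $\xi$. To our knowledge the question has remained open for general fluxes and data.

We prove three theorems. The first one gives a negative answer in every multidimensional domain. We call a flux \emph{genuinely nonlinear} if for $\xi\ne0$ the function $\xi\cdot\varphi(u)$ is not affine on any interval.

\begin{theorem}\label{th1}
Let $\Omega\subset\R^n$, $n\ge2$, be an arbitrary bounded Lipschitz domain. There exist a flux $\varphi$ and data $u_0$, $u_b$ such that the e.s. of (\ref{eq}), (\ref{data}) is periodic in $t$ and is not stationary. For $n=2$ one can take, for every $\Omega$,
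\begin{equation}\label{fl2}
\varphi(u)=\bigl(\min(|u|,1),\ \min(u^+,3-2u)\bigr).
\end{equation}
For $n\ge3$ the flux can be taken polynomial and genuinely nonlinear.
\end{theorem}

The second theorem gives sufficient conditions for stabilization.

\begin{theorem}\label{th2}
Suppose that a continuous flux satisfies one of the following conditions:

(i) the function $\xi\cdot\varphi(u)$ is strictly increasing for some $\xi\in\R^n$;

(ii) $n=2$, and for some $\gamma\in\R^2$ the function $\varphi_1(u)-\gamma_1$ is positive and the ratio $(\varphi_2(u)-\gamma_2)/(\varphi_1(u)-\gamma_1)$ is strictly increasing.

Then for all $\Omega$ and $u_b$ there is exactly one stationary e.s., and every e.s. converges to it in $L^1(\Omega)$ as $t\to+\infty$.
\end{theorem}

Case (i) is only a mild extension of the result of \cite{DP}. The main point is that for $n\ge3$ this elementary condition turns out to be necessary. We consider fluxes $\varphi\in C^\infty(\R,\R^n)$ such that
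\begin{gather}
\varphi'(u)\ \text{and}\ \varphi''(u)\ \text{are linearly independent for every } u,\label{N1}\\
\text{for } \xi\ne0 \text{ the function } \xi\cdot\varphi(u)\ \text{is not constant on any interval}.\label{N2}
\end{gather}
Thus the curve $u\mapsto\varphi(u)$ has nonzero curvature, and no arc of it lies in a hyperplane. By Thom's transversality theorem both properties are generic when $n\ge3$.

\begin{theorem}\label{th3}
Let $n\ge3$, and let a smooth flux satisfy (\ref{N1}), (\ref{N2}). The following are equivalent:

(a) the function $\xi\cdot\varphi(u)$ is monotone on $\R$ for some $\xi\ne0$;

(b) for all $\Omega$ and $u_b$ the stationary e.s. is unique;

(c) for all $\Omega$, $u_b$ and $u_0$ the e.s. stabilizes.

If (a) fails, there are a smooth domain, diffeomorphic to the product of a circle and a ball, and a function $u_b$ for which the problem has a continuum of stationary e.s. and a continuum of nonstationary time-periodic e.s.
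\end{theorem}

The restriction $n\ge3$ cannot be dropped. The planar flux
$$
\varphi(u)=\frac{(1-u^2,\,2u)}{1+u^2}
$$
parametrizes a circle without one point and satisfies (\ref{N1}), (\ref{N2}). Each function $\xi\cdot\varphi$ has equal limits at $\pm\infty$, so (a) fails. Nevertheless (b) and (c) hold, by Theorem~\ref{th2}(ii) with $\gamma=(-1,0)$. We do not obtain a criterion for $n=2$; note that the flux (\ref{fl2}) is only Lipschitz continuous.

\begin{example}
Consider the three-dimensional Burgers equation with a constant drift,
$$
u_t+uu_{x_1}+(u^2-c)u_{x_2}+u^3u_{x_3}=0 .
$$
In the whole space the drift is removed by passing to a moving frame. In bounded domains it decides the large time behavior. If $c\le0$, then $\varphi_2$ is strictly increasing and all solutions stabilize. Let $c>0$. Then (\ref{N1}) holds because $\varphi_1'\varphi_2''-\varphi_2'\varphi_1''=u^2+c$, and (\ref{N2}) is obvious. For $\xi\ne0$ the nonzero polynomial $\xi\cdot\varphi'(u)$ has zero integral against the weight $e^{-u^2/2c}$, so it changes sign. Hence for every $c>0$ there are a domain and time-independent boundary data that sustain oscillations forever.
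\end{example}

The oscillations are carried by shocks. A front that separates two stationary solutions $a(x)<b(x)$ is transported by the velocity field $(\varphi(b)-\varphi(a))/(b-a)$, and a small corrugation of the front is not damped. For constant states this neutral stability is classical, see Majda \cite{Maj} and the description of nonplanar scalar shocks by Serre \cite{Ser}. In that case the corrugation moves along straight lines and leaves a bounded domain. We construct $a$ and $b$ so that it travels along closed curves with a common period.

\section{Preliminaries}

We use the following result of Ammar, Carrillo and Wittbold \cite[Theorems 2.3, 2.4]{ACW}; it is also restated in \cite[Section 3]{DP}.

\begin{proposition}\label{pro1}
Problem (\ref{eq}), (\ref{data}) has a unique e.s. If $u,v$ are e.s. with initial data $u_0,v_0$ and the same boundary data, then for every nonnegative $f\in C_0^\infty([0,+\infty)\times\R^n)$
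\begin{align}\label{Kato}
\int_\Pi\bigl[(u-v)^+f_t+\sgn^+(u-v)(\varphi(u)-\varphi(v))\cdot\nabla_xf\bigr]dtdx\nonumber\\
+\int_\Omega(u_0-v_0)^+f(0,x)dx\ge0 .
\end{align}
\end{proposition}

Test functions that do not depend on $x\in\bar\Omega$ give two standard consequences. From (\ref{Kato}) we get the comparison principle: $u_0\le v_0$ implies $u\le v$. From (\ref{ent}) with $k=\pm M$ we get the maximum principle: $|u|\le M$ whenever $|u_0|,|u_b|\le M$.

The next statement rests on the usual monotone method \cite{Sat}. The device of proving uniqueness by testing the conservation law for the difference of the largest and the smallest e.s. was applied to the periodic Cauchy problem by Panov \cite{PaJDE}.

\begin{proposition}\label{pro2}
Let $M\ge\|u_b\|_\infty$. There exist stationary e.s. $u_-\le u_+$ such that every e.s. with $|u_0|\le M$ satisfies
\begin{equation}\label{sand}
\esslim_{t\to+\infty}\int_\Omega\bigl[(u(t,x)-u_+(x))^++(u_-(x)-u(t,x))^+\bigr]dx=0 .
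\end{equation}
Moreover,
\begin{equation}\label{divJ}
\int_\Omega(\varphi(u_+)-\varphi(u_-))\cdot\nabla f\,dx=0\qquad\forall f\in C^\infty(\R^n).
\end{equation}
\end{proposition}

\begin{proof}
Let $v_\pm$ be the e.s. with the initial data $\pm M$. Then $-M\le v_-\le u\le v_+\le M$. Multiplying the test function in (\ref{ent}) by approximations of the indicator of $\{t>s\}$, we see that for a.e. $s>0$ the function $v_\pm(t+s,x)$ is the e.s. with initial data $v_\pm(s,\cdot)$. Here we use that $u_b$ does not depend on $t$. By comparison,
$$
v_+(t+s,\cdot)\le v_+(t,\cdot),\qquad v_-(t+s,\cdot)\ge v_-(t,\cdot)
$$
for a.e. $t,s>0$. Hence $v_\pm(t,\cdot)$ have essential limits $u_\pm$ in $L^1(\Omega)$ as $t\to+\infty$, and (\ref{sand}) follows. Letting $s\to+\infty$ in inequality (\ref{ent}) for $v_\pm(t+s,x)$, we find that $u_\pm$ are stationary e.s.

Inequality (\ref{Kato}) for the pair $u_+,u_-$ shows that the integral in (\ref{divJ}) is nonnegative whenever $f\ge0$ on $\bar\Omega$. This integral does not change when a constant is added to $f$. So it is nonnegative for all $f$, and therefore zero.
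\end{proof}

Our periodic solutions will be \emph{piecewise smooth}. By this we mean that each bounded part of $\R\times\Omega$ is divided by finitely many pieces of smooth hypersurfaces, called fronts, into regions where $u$ is the restriction of a smooth function. We write a front as $F(t,x)=0$ with $\nabla_xF\ne0$. The sign of $F$ is chosen so that the limit $a$ of $u$ from the side $F<0$ is less than the limit $b$ from the side $F>0$. At a point of the front we put
\begin{equation}\label{G}
G(k)=(k-a)F_t+(\varphi(k)-\varphi(a))\cdot\nabla_xF .
\end{equation}
The front is \emph{admissible} if at each of its points it satisfies the Rankine--Hugoniot and Oleinik conditions
\begin{equation}\label{adm}
G(b)=0,\qquad G(k)\ge0\quad\text{for } k\in[a,b].
\end{equation}

\begin{lemma}\label{lem1}
Let $\varphi$ be locally Lipschitz. Suppose that a bounded piecewise smooth function $u$ satisfies (\ref{eq}) outside its fronts, that all the fronts are admissible, and that $u$ does not depend on $t$ in a neighborhood of $\partial\Omega$. Then $u$ is the e.s. of (\ref{eq}), (\ref{data}) with $u_0=u(0,\cdot)$ and with $u_b$ equal to the trace of $u$ on $\partial\Omega$.
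\end{lemma}

\begin{proof}
The function $u$ has bounded variation in every finite cylinder. The distribution $\partial_t(u-k)^\pm+\div_xq_k^\pm(u)$ is a measure concentrated on the fronts. Since $G(b)=0$, its surface density equals $-G(k)/|\nabla_{t,x}F|$ if $a\le k\le b$ and vanishes otherwise. So this measure is nonpositive. By the Gauss--Green formula, the sum of the first two integrals in (\ref{ent}) is at least
$$
\int_0^{+\infty}\!\!\int_{\partial\Omega}q_k^\pm(u_b)\cdot\nn\,f\,dSdt .
$$
It remains to notice that $|q_k^\pm(u_b)\cdot\nn|\le\omega_k^\pm$.
\end{proof}

\section{Periodic solutions and sufficient conditions}

\subsection{Proof of Theorem~\ref{th1} for $n=2$}

The flux (\ref{fl2}) is affine between consecutive points $-1,0,1,2$, and
$$
\varphi(-1)=(1,0),\quad\varphi(0)=(0,0),\quad\varphi(1)=(1,1),\quad\varphi(2)=(1,-1).
$$
For $|x_1|\le1$ put
$$
B(x_1)=\begin{cases}1,&x_1<0,\\2,&x_1>0,\end{cases}\qquad
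\tau_+=\int_{-1}^{x_1}B(y)dy,\qquad\tau_-=-(x_1+1).
$$
Take a nonconstant smooth $5$-periodic function $h$ with $|h'|\le1/4$, and define
$$
g_-=h(t-\tau_-),\qquad g_+=1-|x_1|+h(t-\tau_+).
$$
The difference $\tau_+-\tau_-$ has Lipschitz constant $3$ and takes the values $0$ and $5$ at $x_1=-1$ and $x_1=1$. Therefore
$$
|h(t-\tau_+)-h(t-\tau_-)|\le\tfrac34(1-|x_1|).
$$
Thus $g_-<g_+$ for $|x_1|<1$, and $g_-=g_+$ for $x_1=\pm1$.

We define $u$ on $\R\times\R^2$ as follows. Let $u=1$ for $x_1<-1$ and $u=-1$ for $x_1>1$. For $|x_1|<1$ let
\begin{equation}\label{lens}
u=\begin{cases}B,&x_2>g_+,\\0,&g_-<x_2<g_+,\\-1,&x_2<g_-.\end{cases}
\end{equation}
For $h=0$ this is a triangle filled with the state $0$, with a vertical front issuing from each vertex. In general $u$ has six fronts, and direct substitution in (\ref{G}) gives the following.
$$
\begin{array}{l|c|c|c}
\text{front}&(a,b)&F&G(k)\text{ on }[a,b]\\ \hline
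x_1=-1,\ x_2<g_-&(-1,1)&-1-x_1&1-\varphi_1(k)\\
x_1=1,\ x_2>g_+&(-1,2)&1-x_1&1-\varphi_1(k)\\
x_1=0,\ x_2>g_+&(1,2)&x_1&0\\
x_2=g_-&(-1,0)&x_2-g_-&0\\
x_2=g_+,\ x_1<0&(0,1)&x_2-g_+&0\\
x_2=g_+,\ x_1>0&(0,2)&x_2-g_+&(2+h')\min(k,2-k)
\end{array}
$$
For instance, in the last line $F_t=-h'$ and $\nabla_xF=(1+2h',1)$, so that $G(0)=G(2)=0$ and $G(1)=2+h'$. All six fronts are admissible.

The function $u$ is $5$-periodic in $t$ and is not stationary. It does not depend on $t$ outside a fixed compact subset of $\R^2$. Let $x_0\in\Omega$. For large $\Lambda$ the function $u(\Lambda t,\Lambda(x-x_0))$ depends on $t$ only in a small ball compactly contained in $\Omega$. By Lemma~\ref{lem1} it is the required e.s. \qed

\subsection{Proof of Theorem~\ref{th1} for $n\ge3$}

In the planar construction the corner of the flux at $u=0$ is used: for a smooth flux, the characteristics of the inner state cannot run into all sides of a closed planar front. We now let the cross-section shrink along the $x_3$-axis, so that they can. The triangle is replaced by a trapezoid, which allows us to keep the period independent of $x_3$.

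\medskip\noindent\emph{The flux.} Let
$$
P(k)=\tfrac1{80}(k+1)(k-1)^2(4-k)(5-k)\bigl(1+\tfrac{29}{40}k\bigr)^2 .
$$
This polynomial vanishes at $-1,1,4,5$, is nonnegative on $[-1,4]$ and nonpositive on $[4,5]$, and satisfies $P(0)=1/4$, $P'(0)=0$. Put
$$
\varphi_1=1-4P,\qquad\varphi_3=kP,\qquad\varphi_j=k^jP\quad(4\le j\le n).
$$
To define $\varphi_2$ we introduce the functions
$$
\ell_1=\varphi_1-\varphi_3,\qquad\ell_4=-5\varphi_3,\qquad\ell_5=-\varphi_1-\varphi_3 .
$$
They vanish at $0$, and $\ell_1'(0)=\ell_5'(0)=-1/4$, $\ell_4'(0)=-5/4$. At the points $1,4,5$ they are identically equal to $1$, $0$ and $-1$, respectively.

Let $H$ be the Hermite polynomial of degree at most $9$ with
\begin{gather*}
H(-1)=H(0)=0,\qquad H'(-1)=1,\qquad H'(0)=-1/8,\\
H(c)=\ell_c(c),\qquad H'(c)=\ell_c'(c)-1\qquad(c=1,4,5),
\end{gather*}
and put
$$
\varphi_2=H+K(k+1)^2k^2(k-1)^2(k-4)^2(k-5)^2,\qquad K>0 .
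$$
We claim that for large $K$
\begin{equation}\label{strict}
\varphi_2>0\ \text{ on }(-1,0),\qquad\varphi_2-\ell_c>0\ \text{ on }(0,c),\quad c=1,4,5,
\end{equation}
and that each of these four functions has simple zeros at both ends of its interval. The assertion about the ends follows from the choice of $H$. At the nodes $1,4$ lying inside $(0,c)$ we have $H-\ell_c\ge1$. Hence (\ref{strict}) holds in a neighborhood of the five nodes that does not depend on $K$. Outside this neighborhood it holds when $K$ is large.

We have
\begin{equation}\label{nodes}
\varphi(0)=0,\qquad\varphi(c)=(1,\varphi_2(c),0,\ldots,0)\quad\text{for } c=-1,1,4,5 .
\end{equation}
The components of $\varphi$ have the distinct degrees $7,10,8,11,12,\ldots$, so the flux is genuinely nonlinear.

\medskip\noindent\emph{The solution.} We work in the layer $|x_3|<1/10$. Put $p=2-x_3$ and $q=1+4x_3$, so that $0<q<p$. For $|x_1|\le p$ let
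$$
B=\begin{cases}1,&x_1<-q,\\4,&|x_1|<q,\\5,&x_1>q,\end{cases}\qquad
\tau_+=\int_{-p}^{x_1}B(y,x_3)dy,\qquad\tau_-=-(x_1+p).
$$
The difference $\tau_+-\tau_-$ vanishes at $x_1=-p$. At $x_1=p$ it equals
$$
6(p-q)+8q+2p=8p+2q=18
$$
for all $x_3$. Let $h(s)=\sin(2\pi s/18)$, let $\chi(x_3,\ldots,x_n)$ be a smooth compactly supported function with $\chi(0)=1$, and let
$$
g_-=\varepsilon\chi h(t-\tau_-),\qquad g_+=\min(p-|x_1|,\,p-q)+\varepsilon\chi h(t-\tau_+).
$$
In the layer the minimum in this formula is at least $(p-|x_1|)/5$, while
$$
|h(t-\tau_+)-h(t-\tau_-)|\le6\max|h'|\,(p-|x_1|).
$$
So for small $\varepsilon>0$ we have $g_-<g_+$ when $|x_1|<p$, and $g_-=g_+$ when $|x_1|=p$. Define $u=1$ for $x_1<-p$, $u=-1$ for $x_1>p$, and define $u$ by (\ref{lens}) for $|x_1|<p$.

Four of the fronts lie in fixed hyperplanes:
$$
\begin{array}{l|c|c|c}
\text{front}&(a,b)&F&G(k)\\ \hline
x_1=-p,\ x_2<g_-&(-1,1)&-p-x_1&(4+k)P(k)\\
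x_1=p,\ x_2>g_+&(-1,5)&p-x_1&(4-k)P(k)\\
x_1=-q,\ x_2>g_+&(1,4)&x_1+q&4(k-1)P(k)\\
x_1=q,\ x_2>g_+&(4,5)&x_1-q&-4(k+1)P(k)
\end{array}
$$
They are admissible by the properties of $P$.

Each of the other four fronts separates the state $0$ from a state $c\in\{-1,1,4,5\}$ and is given by $F=x_2-g_\pm$. For $\varepsilon=0$ the function $G$ is $\varphi_2$ if $c=-1$, and $\varphi_2-\ell_c$ otherwise. The term containing $\varepsilon$ does not depend on $x_2$, and $\partial_{x_1}\tau_\pm=c$ on the front in question. By (\ref{nodes}),
$$
\bigl(c\,\partial_t+\varphi(c)\cdot\nabla_x\bigr)\bigl[\chi h(t-\tau_\pm)\bigr]=\chi h'\,(c-\partial_{x_1}\tau_\pm)=0 .
$$
Consequently $G(a)=G(b)=0$ for every $\varepsilon$. Further, $G$ differs from its value at $\varepsilon=0$ by $O(\varepsilon)$ in $C^1([a,b])$, uniformly in $(t,x)$. By (\ref{strict}) and the simplicity of the zeros at the ends, $G\ge0$ on $[a,b]$ for small $\varepsilon$. Thus all the fronts are admissible.

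\medskip\noindent\emph{The domain.} We may assume that $0\in\Omega$. Let $L=\operatorname{diag}(\Lambda,\Lambda,\Lambda^{-1},1,\ldots,1)$. For large $\Lambda$ the domain $L\Omega$ lies in the layer $|x_3|<1/10$ and contains the rectangle $[-2,2]\times[0,1]\times\{0\}$. Choose the support of $\chi$, and then $\varepsilon>0$, sufficiently small. Then $u$ depends on $t$ only in a small neighborhood of this rectangle, compactly contained in $L\Omega$. By Lemma~\ref{lem1}, $u(t,Lx)$ is a nonstationary $18$-periodic e.s. in $\Omega$ for the polynomial genuinely nonlinear flux $L^{-1}\varphi$. \qed

\subsection{Proof of Theorem~\ref{th2}}

It suffices to show that $u_+=u_-$ in Proposition~\ref{pro2} for every $M\ge\|u_b\|_\infty$. Indeed, (\ref{sand}) then shows that any two e.s. converge to the same stationary e.s.

In case (i) we take $f=\xi\cdot x$ in (\ref{divJ}) and obtain
$$
\int_\Omega\xi\cdot(\varphi(u_+)-\varphi(u_-))dx=0 .
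$$
The integrand is nonnegative, and positive where $u_+>u_-$. Hence $u_+=u_-$.

In case (ii) extend $J=\varphi(u_+)-\varphi(u_-)$ by zero outside $\Omega$. By (\ref{divJ}), $\div J=0$ in $\R^2$. So $(J_2,-J_1)=\nabla\psi$ for a compactly supported Lipschitz function $\psi$. It is constant on each of the finitely many components of $\R^2\setminus\bar\Omega$, and therefore takes only finitely many values on $\R^2\setminus\Omega$.

The field $Y=\varphi(u_-)-\gamma$ is divergence-free in $\Omega$, and $Y_1>0$. Denote by $\beta(u)$ the ratio in (ii). Then a.e. in $\Omega$
\begin{equation}\label{Ypsi}
Y\cdot\nabla\psi=(\varphi_1(u_-)-\gamma_1)(\varphi_1(u_+)-\gamma_1)\bigl(\beta(u_+)-\beta(u_-)\bigr)\ge0 .
\end{equation}

Suppose that $\max\psi>0$. Choose $c\in(0,\max\psi)$ that is not a value of $\psi$ on $\R^2\setminus\Omega$. The set $D=\{\psi>c\}$ is open, bounded and nonempty, and $\partial D\subset\Omega$. Let $d=\max_{\bar D}x_1$. The points of $\bar D$ with $x_1=d$ belong to $\partial D$, so for small $\delta>0$ the compact set $\bar D\cap\{x_1\ge d-\delta\}$ lies in $\Omega$. Testing the equation $\div Y=0$ with the Lipschitz function $(\psi-c)^+(x_1-d+\delta)^+$, we get
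$$
\int_{D\cap\{x_1>d-\delta\}}\bigl[(x_1-d+\delta)\,Y\cdot\nabla\psi+(\psi-c)Y_1\bigr]dx=0 .
$$
This is impossible, because the integrand is positive.

If $\min\psi<0$, we argue in the same way with $c<0$, $D=\{\psi<c\}$, $d=\min_{\bar D}x_1$ and the test function $(c-\psi)^+(d+\delta-x_1)^+$. Now the integrand is negative. Thus $\psi\equiv0$, and (\ref{Ypsi}) gives $u_+=u_-$. \qed

\section{The criterion for stabilization}

In this section $n\ge3$, and $\varphi$ is a smooth flux satisfying (\ref{N1}), (\ref{N2}). We write $\T=\R/2\pi\Z$ and denote differentiation in $s\in\T$ by a dot. Let
$$
w(a,b)=\frac{\varphi(b)-\varphi(a)}{b-a}=\int_0^1\varphi'(a+r(b-a))dr .
$$

\subsection{Auxiliary lemmas}

We first construct a family of weak stationary shocks, with states $a(s),b(s)$ and normal $\mu(s)$, whose velocities $w$ do not lie in any half-space. The vectors $\nu(s)$ will be the normals to the level sets of the two states.

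\begin{lemma}\label{lemA}
Assume that condition (a) of Theorem~\ref{th3} fails. Then there are smooth even functions $a,b:\T\to\R$, $a<b$, and $\mu,\nu:\T\to\R^n$ such that, with $w(s)=w(a(s),b(s))$,
\begin{gather}
\nu\cdot w=1,\qquad\dot a\,\nu\cdot\varphi'(a)=\dot b\,\nu\cdot\varphi'(b)=0,\label{A1}\\
\mu\cdot w=0,\qquad\dot\mu=-(\mu\cdot\dot w)\nu,\label{A2}\\
\mu(s)\cdot\varphi''(k)<0\quad\text{for } k\in[a(s),b(s)].\label{A3}
\end{gather}
Moreover,

(W1) for each $\xi\ne0$ the function $\xi\cdot w(s)$ takes a negative value;

(W2) on each arc of $\T$ the function $w$ is either constant, or its values span $\R^n$.
\end{lemma}

\begin{proof}
For each unit vector $\xi$ the function $\xi\cdot\varphi'$ takes a negative value. By compactness of the sphere there are a segment $[\alpha,\beta]$ and $\kappa>0$ such that
\begin{equation}\label{kap}
\min_{k\in[\alpha,\beta]}\xi\cdot\varphi'(k)\le-\kappa\qquad\text{for all } |\xi|=1 .
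\end{equation}
Near the diagonal $a=b$ we have $w(a,b)\ne0$. Define there
$$
m(a,b)=-\varphi''(a)+\frac{\varphi''(a)\cdot w}{|w|^2}\,w .
$$
Then $m\cdot w=0$, and $m(a,a)\cdot\varphi''(a)<0$ by (\ref{N1}). Hence there is $\delta_0>0$ such that for $\alpha\le a<b\le\beta$, $b-a\le\delta_0$, the vector $m$ is defined and
\begin{equation}\label{short}
m(a,b)\cdot\varphi''(k)<0,\qquad|w(a,b)-\varphi'(k)|<\kappa\qquad\text{for } k\in[a,b].
\end{equation}
The function $m\cdot\varphi'(k)$ is strictly decreasing on $[a,b]$ and has mean value $m\cdot w=0$. Therefore
\begin{equation}\label{Lax}
m\cdot\varphi'(a)>0>m\cdot\varphi'(b).
\end{equation}

Take a partition $\alpha=k_0<k_1<\cdots<k_N=\beta$, $N\ge2$, with steps at most $\delta_0/2$. In the $(a,b)$-plane consider the broken line with vertices
$$
(k_0,k_1),\ (k_0,k_2),\ (k_1,k_2),\ (k_1,k_3),\ \ldots,\ (k_{N-1},k_N).
$$
Along each edge exactly one of the coordinates $a,b$ varies; we denote it by $c$. Put $\mu=rm$, where the positive function $r$ is continuous along the broken line and solves on each edge the linear equation
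$$
(m\cdot\varphi'(c))\,\partial_cr+(\partial_cm\cdot\varphi'(c))\,r=0 .
$$
This is possible by (\ref{Lax}). Thus $\mu\cdot w=0$ and $\partial_c\mu\cdot\varphi'(c)=0$. Since
$$
\partial_aw=\frac{w-\varphi'(a)}{b-a},\qquad\partial_bw=\frac{\varphi'(b)-w}{b-a},
$$
we obtain from (\ref{Lax})
$$
\partial_c\mu\cdot w=-\mu\cdot\partial_cw=\frac{|\mu\cdot\varphi'(c)|}{b-a}>0 .
$$
So on each edge we can put $\nu=\partial_c\mu/(\partial_c\mu\cdot w)$. Then
$$
\nu\cdot w=1,\qquad\nu\cdot\varphi'(c)=0,\qquad\partial_c\mu=-(\mu\cdot\partial_cw)\nu .
$$

Now run through the broken line smoothly as $s$ goes from $0$ to $\pi$, resting at every vertex, including the first and the last, during an interval of values of $s$. While the point rests at an intermediate vertex, move $\nu$ smoothly along the segment joining its values on the two adjacent edges. This preserves the equality $\nu\cdot w=1$. The remaining equalities in (\ref{A1}), (\ref{A2}) also hold during the rest, since $a,b,\mu$ are constant. We obtain smooth functions on $[0,\pi]$ that are constant near the ends, and we extend them to even functions on $\T$. Relations (\ref{A1})--(\ref{A3}) are invariant under $s\to-s$, so they hold on all of $\T$.

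Each $k\in[\alpha,\beta]$ belongs to one of the segments $[a(s),b(s)]$. Hence (W1) follows from (\ref{kap}) and (\ref{short}). Finally, suppose that $w$ is not constant on an arc. Then there is a smaller arc on which one of $a,b$ is fixed and the other runs over an interval. If $\xi\cdot w=0$ there, then $\xi\cdot\varphi$ is constant on this interval, and $\xi=0$ by (\ref{N2}). This proves (W2).
\end{proof}

The next lemma is the only place where the assumption $n\ge3$ is essential.

\begin{lemma}\label{lemB}
Let a smooth function $w:\T\to\R^n\setminus\{0\}$, $n\ge3$, satisfy (W1), (W2). Then there are a smooth function $\rho>0$ and a smooth embedding $X:\T\to\R^n$ such that $\dot X=\rho w$.
\end{lemma}

\begin{proof}
The vectors $\int_\T\rho w\,ds$ with smooth $\rho>0$ form a convex cone. By (W1) it is not contained in any half-space $\{\xi\cdot x\ge0\}$, and so it equals $\R^n$. Thus the positive functions form a nonempty open subset of the Fr\'echet space
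$$
E=\Bigl\{\rho\in C^\infty(\T):\ \int_\T\rho w\,ds=0\Bigr\}.
$$
For $\sigma=(s_1,s_2)$ with $s_1<s_2<s_1+2\pi$ put $L_\sigma\rho=\int_{s_1}^{s_2}\rho w\,ds$. We must find a positive $\rho\in E$ such that $L_\sigma\rho\ne0$ for all $\sigma$.

If $w$ is constant on one of the arcs $(s_1,s_2)$, $(s_2,s_1+2\pi)$, then $L_\sigma\rho\ne0$ for every positive $\rho\in E$. The remaining pairs $\sigma$ form an open set $D\subset\R^2$. For $\sigma\in D$ the map $L_\sigma:E\to\R^n$ is onto. Indeed, by (W2), for any $y\in\R^n$ there are smooth functions $\rho_1,\rho_2$, supported in the first and in the second arc, such that $\int\rho_1w\,ds=y$ and $\int\rho_2w\,ds=-y$. Then $\rho_1+\rho_2\in E$ and $L_\sigma(\rho_1+\rho_2)=y$.

Let $K\subset D$ be compact. There are a finite-dimensional subspace $E_K\subset E$ and an open neighborhood $D'\subset D$ of $K$ such that $L_\sigma E_K=\R^n$ for all $\sigma\in D'$. For fixed $\rho\in E$ the set
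$$
\{(\sigma,e)\in D'\times E_K:\ L_\sigma(\rho+e)=0\}
$$
is a smooth manifold of dimension $\dim E_K+2-n<\dim E_K$. Its projection to $E_K$ therefore has measure zero. Hence the open set of those $\rho\in E$ for which $L_\sigma\rho\ne0$ for all $\sigma\in K$ is dense in $E$. Since $D$ is a countable union of compact sets, Baire's theorem gives the required function $\rho$. We put $X(s)=\int_0^s\rho w\,ds$.
\end{proof}

\subsection{Proof of Theorem~\ref{th3}}

Under condition (\ref{N2}) a monotone function $\xi\cdot\varphi$, $\xi\ne0$, is strictly monotone. So (a) implies (b) and (c) by Theorem~\ref{th2}(i). It remains to prove the last assertion of the theorem, which shows that (b) and (c) both fail when (a) fails. Let $a,b,\mu,\nu,w,\rho,X$ be given by Lemmas~\ref{lemA} and \ref{lemB}.

\medskip\noindent\emph{Two stationary solutions.} By (\ref{A1}), $\nu\cdot\dot X=\rho>0$, so the hyperplanes $X(s)+\nu(s)^\perp$ are transversal to the embedded curve $X(\T)$. A small tubular neighborhood $V$ of this curve is therefore fibered by pieces of these hyperplanes. Let $s=s(x)\in\T$ be the corresponding smooth function on $V$. It satisfies
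\begin{equation}\label{sx}
\nu(s)\cdot(x-X(s))=0 .
\end{equation}
The gradient $\nabla s$ is parallel to $\nu(s)$, because the level sets of $s$ lie in the hyperplanes. It follows from (\ref{A1}) that
$$
\div\varphi(a(s(x)))=\div\varphi(b(s(x)))=0\quad\text{in } V .
$$

\medskip\noindent\emph{First integrals and the phase.} Consider the linear system
\begin{equation}\label{ode}
\dot\zeta=-(\zeta\cdot\dot w)\nu,\qquad\zeta(s)\in\R^n .
\end{equation}
Since $\nu\cdot w=1$, the product $\zeta\cdot w$ is constant along solutions. The function $\dot w$ is odd and $\nu$ is even. Hence $\zeta(-s)$ solves (\ref{ode}) together with $\zeta(s)$, and by uniqueness every solution is even. In particular $\zeta(\pi)=\zeta(-\pi)$, so \emph{all solutions of (\ref{ode}) are $2\pi$-periodic}.

By (\ref{A2}) and (\ref{A3}), $\mu$ is a nonzero solution orthogonal to $w$. We choose a basis of solutions $\zeta_0,\ldots,\zeta_{n-1}$ such that
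$$
\zeta_1=\mu,\qquad\zeta_0\cdot w=1,\qquad\zeta_i\cdot w=0\quad(1\le i\le n-1).
$$
With $s=s(x)$, define in $V$
$$
y_i(x)=\zeta_i(s)\cdot(x-X(s))\quad(1\le i\le n-1),\qquad
\tau(x)=\int_0^s\rho\,ds+\zeta_0(s)\cdot(x-X(s)).
$$
The functions $y_i$ are single-valued, and $\tau$ is defined modulo $T=\int_\T\rho\,ds$. Each $\dot\zeta_i$ is parallel to $\nu$, so $\dot\zeta_i\cdot(x-X(s))=0$ by (\ref{sx}). Also $\zeta_i\cdot\dot X=0$ for $i\ge1$, and $\zeta_0\cdot\dot X=\rho$. Therefore the terms containing $\nabla s$ cancel in the gradients, and
\begin{equation}\label{grad}
\nabla y_i=\zeta_i(s),\qquad\nabla\tau=\zeta_0(s),\qquad w\cdot\nabla y_i=0,\qquad w\cdot\nabla\tau=1 .
\end{equation}

The common kernel of $\zeta_1,\ldots,\zeta_{n-1}$ is the line $\R w$, which is transversal to $\nu^\perp$. So $y=(y_1,\ldots,y_{n-1})$ are linear coordinates on each fiber. For small $\delta>0$ the set
$$
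\Omega=\{x\in V:\ |y(x)|<\delta\}
$$
is a smooth domain with $\bar\Omega\subset V$, and $(s,y)$ maps it diffeomorphically onto the product of $\T$ and a ball.

\medskip\noindent\emph{The moving front.} Let $y'=(y_2,\ldots,y_{n-1})$. Take a smooth function $\chi(y')$ supported in $|y'|<\delta/2$, with $0\le\chi\le1$ and $\chi(0)=1$, and a smooth $T$-periodic function $h$ with $|h|\le1$. For $0<\varepsilon<\delta/2$ put
$$
F=y_1-\varepsilon\chi(y')h(t-\tau),\qquad
u(t,x)=\begin{cases}a(s(x)),&F<0,\\b(s(x)),&F>0.\end{cases}
$$
By (\ref{grad}),
$$
F_t+w\cdot\nabla_xF=0,\qquad\nabla_xF=\mu+O(\varepsilon),
$$
where the remainder is uniform in $(t,x)$. The first relation means that the function (\ref{G}) satisfies $G(b)=0$. The second one, together with (\ref{A3}) and compactness, shows that for small $\varepsilon$
$$
G''(k)=\nabla_xF\cdot\varphi''(k)<0\quad\text{on } [a,b].
$$
A concave function that vanishes at $a$ and $b$ is nonnegative on $[a,b]$. Hence the front $F=0$ is admissible.

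If $|y|>3\delta/4$, then $|y'|\ge\delta/2$ or $|y_1|>\delta/2$, and in both cases $F$ has the sign of $y_1$. Thus near $\partial\Omega$ the function $u$ does not depend on $t$, $\varepsilon$ or $h$. By Lemma~\ref{lem1}, all these functions $u$ are e.s. with the same boundary data
$$
u_b(x)=\begin{cases}a(s(x)),&y_1<0,\\b(s(x)),&y_1>0.\end{cases}
$$
Taking $h\equiv1$ and varying $\varepsilon$, we obtain a continuum of different stationary e.s. Taking $h(t)=\sin(2\pi t/T)$, we obtain a continuum of $T$-periodic e.s. They are not stationary: at every point $x$ close to the curve $X(\T)$ the function $F$ changes sign in the course of a period, so that $u(t,x)$ alternates between $a(s(x))$ and $b(s(x))$. \qed

\end{document}
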